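\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\rev}{\operatorname{in}_{\mathrm{rev}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Hilbert functions of $d$-regular ideals in complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai determined the Hilbert functions of graded ideals of regularity at most $d$ in a polynomial ring. In characteristic $0$, we solve this problem for ideals containing a regular sequence of prescribed degrees, with an arbitrary staircase bound on the Betti diagram in place of the bound on the regularity. For semi-convex staircases we construct an ideal with the largest graded Betti numbers. These results use the recent lex-plus-powers theorem. We also consider regularity measured over the complete intersection itself. Over any field, the Hilbert functions of quotients of Artinian complete intersections of quadrics by $d$-regular ideals are exactly the face vectors of $(d-1)$-Leray complexes.
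\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $S=K[x_1,\dots,x_n]$ have the standard grading. A graded ideal $I\subset S$ is \emph{$d$-regular} if $\beta_{i,i+t}(I)=0$ for all $i$ and all $t>d$. Murai \cite[Theorem 0.1]{Mu} characterized the Hilbert functions of $d$-regular ideals. In this paper we extend his theorem to ideals which contain a regular sequence of given degrees.

Two refinements of Macaulay's theorem meet here. The first is Murai's, which was continued by the work on the regularities allowed by a Hilbert polynomial or function in \cite{CLMR,Ci}. The second is the conjecture of Eisenbud, Green and Harris \cite{EGH}, that an ideal containing a regular sequence has the Hilbert function of a lex-plus-powers ideal. In characteristic $0$ this conjecture, and its strengthening to Betti numbers, were recently proved in the preprints \cite{O1,O2}. However, passing to the lex-plus-powers ideal never lowers the regularity \cite{CS} and often raises it. Moreover, a function can satisfy both sets of conditions without being realized by a single ideal (Example \ref{example}).

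Fix $0\le c<n$ and $2\le a_1\le\dots\le a_c$, and put $P=(x_1^{a_1},\dots,x_c^{a_c})$. For $c\le k\le n$, let $\M(k,t)$ be the set of monomials of degree $t$ in $x_1,\dots,x_k$ which are not in $P$. The \emph{lower segment} $F(k,t;b)$ consists of the $b$ smallest elements of $\M(k,t)$ in the lexicographic order with $x_1>\dots>x_n$. Define
\begin{align*}
\gamma_{k,t}(b)&=\#\{u\in F(k,t;b): x_k\nmid u\}\qquad(k>c),\\
\partial_{k,t}(b)&=\#\{v\in\M(k,t-1): v\text{ divides an element of }F(k,t;b)\}.
\end{align*}
For $c=0$ these are the classical operators of Green and Macaulay.

A \emph{staircase} is a sequence $p=(p_1,\dots,p_d)$ with $n\ge p_1\ge\dots\ge p_d\ge\max\{c,1\}$. We say that $I$ \emph{admits} $p$ if $\beta_{i,i+t}(I)=0$ whenever $t>d$ or $i\ge p_t$. Staircases encode the extremal areas of \cite[\S5]{Mu}. The condition $p_d\ge c$ loses nothing, since the last row of the Betti diagram of an ideal of height at least $c$ reaches column $c-1$. We call $p$ \emph{semi-convex} if, for some $1\le r\le d$, one has $p_t-p_{t+1}\le1$ for $t<r$ and $p_t-p_{t+1}\ge1$ for $r\le t<d$. For instance, bounds on the regularity and the projective dimension give a constant, hence semi-convex, staircase. Put $p_t=c$ for $t>d$, and
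$$m_0=p_1,\qquad m_t=\min\{p_t,p_{t+1}+1\}\ \ (0<t<d),\qquad m_t=c\ \ (t\ge d).$$
Then $m_t\le p_t\le m_{t-1}\le p_t+1$ for all $t\ge1$.

Let $H:\NN\to\NN$ with $H(0)=1$. We write $\LL^p_H$ for the set of graded ideals $I$ which admit $p$, contain a regular sequence of degrees $a_1,\dots,a_c$, and satisfy $H(S/I,t)=H(t)$ for all $t$. Our main result is as follows.

\begin{theorem}\label{main}
Assume $\mathrm{char}(K)=0$.

\textup{(i)} The set $\LL^p_H$ is nonempty if and only if there are integers $h_k(t)$, for $t\ge0$ and $m_t\le k\le n$, with the following two properties.
\begin{itemize}
\item[(a)] $h_n(t)=H(t)$, $h_k(0)=1$, $h_c(t)=0$ for $t\ge d$, and
$$h_k(t)=h_{k-1}(t)+h_k(t-1)\quad\text{for }t\ge1\text{ and }k>p_t.$$
\item[(b)] For each $1\le t\le d$ one has $0\le h_{m_t}(t)\le|\M(m_t,t)|$, and the numbers
$$q_{m_t}=\partial_{m_t,t}(h_{m_t}(t)),\qquad q_k=h_k(t)-h_{k-1}(t)\ \ (m_t<k\le m_{t-1})$$
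are nonnegative and satisfy
$$q_{m_{t-1}}\le h_{m_{t-1}}(t-1),\qquad q_{k-1}\le\gamma_{k,t-1}(q_k)\ \ (m_t<k\le m_{t-1}).$$
\end{itemize}

\textup{(ii)} Suppose that $p$ is semi-convex. Then \textup{(a)} has at most one solution. If $\LL^p_H\neq\emptyset$, there is a monomial ideal $L\in\LL^p_H$ containing $P$ such that $\beta_{ij}(I)\le\beta_{ij}(L)$ for all $i,j$ and all $I\in\LL^p_H$.
\end{theorem}

For a bound on the regularity alone, the criterion takes a simpler form.

\begin{cor}\label{rect}
Assume $\mathrm{char}(K)=0$. The function $H$ is the Hilbert function of $S/I$ for some $d$-regular ideal $I$ containing a regular sequence of degrees $a_1,\dots,a_c$ if and only if
\begin{itemize}
\item[(i)] $H(t)\le|\M(n,t)|$ and $\partial_{n,t}(H(t))\le H(t-1)$ for $1\le t<d$, and
\item[(ii)] there are $q_{c+1},\dots,q_n\in\NN$ with $q_n\le H(d-1)$ and $q_{k-1}\le\gamma_{k,d-1}(q_k)$ for $c+1<k\le n$, such that
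$$H(t)=\sum_{k=c+1}^n q_k\binom{t-d+n-k}{n-k}\quad\text{for all }t\ge d.$$
\end{itemize}
\end{cor}

The case $c=0$ is Murai's theorem, his sequence being $\ell_k=|\M(k,d-1)|-q_k$. Theorem \ref{main}(ii) extends \cite[Theorem 5.14]{Mu}; it fails for general $p$ by \cite[Example 5.2]{Mu}.

The characteristic enters only through \cite{O1}. Over any field we prove Theorem \ref{main} for $c=0$ and for ideals containing $P$, and we prove part (i) for regular sequences of quadrics or of products of linear forms. We do not prove it for arbitrary regular sequences in positive characteristic; see Remark \ref{charp}.

For an ideal $I$ of a complete intersection $R$ of quadrics there is a second notion of regularity, namely $\reg_R(I)=\sup\{t:\beta^R_{i,i+t}(I)\ne0\text{ for some }i\}$. We treat it when $R$ is Artinian. A simplicial complex $\Gamma$ is \emph{$(d-1)$-Leray} if its Stanley--Reisner ideal $I_\Gamma$ is $d$-regular. The face vectors of such complexes were characterized by Eckhoff and Kalai \cite{Ka}. For each such $\Gamma$ there is a unique squarefree $d$-lexsegment ideal with the Hilbert function of $I_\Gamma$ \cite[Proposition 4.8]{Mu}.

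\begin{theorem}\label{quad}
Let $K$ be any field and $1\le d\le n$. Let $R$ be the quotient of $S$ by a regular sequence of $n$ quadrics, and put $R_0=S/(x_1^2,\dots,x_n^2)$.
\begin{itemize}
\item[(i)] If $I\subset R$ is a proper graded ideal with $\reg_R(I)\le d$, there is a $(d-1)$-Leray complex $\Gamma$ on $\{1,\dots,n\}$ with exactly $H(R/I,t)$ faces of cardinality $t$ for every $t$.
\item[(ii)] Let $\Gamma$ be any $(d-1)$-Leray complex on $\{1,\dots,n\}$, and let $L$ be the corresponding squarefree $d$-lexsegment ideal. Then $\reg_{R_0}(LR_0)\le d$. If $I$ and $\Gamma$ are as in \textup{(i)}, then $\beta^R_{ij}(I)\le\beta^{R_0}_{ij}(LR_0)$ for all $i,j$.
\end{itemize}
\end{theorem}

In \S1 we reduce Theorem \ref{main} to monomial ideals without leaving the staircase. The method of alternating distractions and initial ideals is due to Pardue \cite{Pa}, and we follow the version of Caviglia and Kummini \cite{CK}. The additional point is to control the extremal Betti numbers at every step. The combinatorial lemmas are in \S2. Theorem \ref{main}(i) is proved in \S3, by a construction modelled on \cite[Construction 5.8]{Mu}.

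Theorem \ref{quad} is proved in \S4. The idea of using linear forms with coefficients in a division algebra comes from \cite{O1,O2}, but that section uses no result of those papers. Theorem \ref{main}(ii) is proved in \S5.

\section{Regularity and initial ideals}

Put $S[k]=K[x_1,\dots,x_k]$ and $J[k]=J\cap S[k]$. We write $\beta(I)\le\beta(J)$ if $\beta_{ij}(I)\le\beta_{ij}(J)$ for all $i,j$. An ideal of $S[c]$ is \emph{lex-plus-powers} if it is a monomial ideal containing $P[c]$ whose standard monomials form a lower segment in each degree. For a form $f$, let $\bar f=f(x_1,\dots,x_c,0,\dots,0)$.

\begin{definition}\label{egh}
A regular sequence $f_1,\dots,f_c$ of degrees $a_1,\dots,a_c$ is an \emph{EGH sequence} if the following holds after passing to an infinite extension field and to suitable coordinates. The forms $\bar f_1,\dots,\bar f_c$ are a regular sequence in $S[c]$, and every graded ideal $Q\subset S[c]$ containing them has the Hilbert function of a lex-plus-powers ideal $\Lex(Q)$. It is an \emph{LPP sequence} if, in addition, $\beta(Q)\le\beta(\Lex(Q))$ for all such $Q$.
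\end{definition}

The empty sequence is an LPP sequence. In general coordinates the $\bar f_i$ always form a regular sequence, so the cited results give the following.

\begin{lemma}\label{input}
\textup{(i)} \textup{(\cite[Corollary 1.2]{O1})} In characteristic $0$, every regular sequence of degrees $a_1,\dots,a_c$ is an LPP sequence.

\textup{(ii)} Over any field, $x_1^{a_1},\dots,x_c^{a_c}$ is an LPP sequence \cite{CL,MM}, and a regular sequence of products of linear forms is an EGH sequence \cite[Corollary 4.3]{Ab}.
\end{lemma}

A graded ideal $J$ is \emph{split} if $J=\bigoplus_u uJ_u$, where $u$ runs over the monomials in $x_{c+1},\dots,x_n$ and the $J_u$ are graded ideals of $S[c]$. It is \emph{$c$-stable} if it is split and
$$(J:x_j)\subset(J:x_i)\quad\text{whenever }i<j\text{ and }j>c.$$
For such an ideal put
$$h^J_k(t)=H(S[k]/J[k],t),\qquad g^J_k(t)=h^J_{k-1}(t)+h^J_k(t-1)-h^J_k(t).$$

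\begin{lemma}\label{betti}
Let $J$ be a proper $c$-stable ideal such that $S[c]/J[c]$ is Artinian. Then $g_k^J(t)\ge0$ for $k>c$, and
\begin{equation}\label{ek}
\beta_{i,i+t}(J)=\beta^{S[c]}_{i,i+t}(J[c])+\sum_{k=c+1}^n\binom{k-1}{i}g^J_k(t).
\end{equation}
In particular, $J$ admits $p$ if and only if $h^J_c(d)=0$ and $g^J_k(t)=0$ for all $t\ge1$ and $k>p_t$.
\end{lemma}

\begin{proof}
Let $k>c$, and write $J[k]=\bigoplus_{e\ge0}J_ex_k^e$ with $J_e\subset S[k-1]$. Since $x_k$ is a nonzerodivisor on $J[k]$, the Betti numbers of $J[k]$ are those of the $S[k-1]$-module
$$J[k]/x_kJ[k]=J[k-1]\oplus W,\qquad W=\bigoplus_{e\ge1}(J_e/J_{e-1})x_k^e.$$
By $c$-stability, $x_1,\dots,x_{k-1}$ annihilate $W$. Counting dimensions gives $\dim W_t=g^J_k(t)$. Now \eqref{ek} follows from the Koszul resolution of $K$ by induction on $k$. For the last statement, note that $J[c]$ has Betti numbers only for $i<c$, and is $d$-regular exactly when $h_c^J(d)=0$.
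\end{proof}

Let $\rev$ denote the initial ideal for the reverse lexicographic order. Recall that $x_n,\dots,x_1$ is \emph{almost regular} on $S/I$ if, for each $k$, multiplication by $x_k$ on $S/(I+(x_{k+1},\dots,x_n))$ has a kernel of finite length.

\begin{lemma}[{Aramova--Herzog \cite{AH}; see \cite[\S4.3]{HH}}]\label{ah}
If $x_n,\dots,x_1$ is almost regular on $S/I$, then $I$ and $\rev(I)$ have the same extremal Betti numbers. In particular, they admit the same staircases.
\end{lemma}

The \emph{tail degree} of $x_1^{e_1}\cdots x_n^{e_n}$ is $(e_n,e_{n-1},\dots,e_{c+1})$. Tail degrees are compared lexicographically, and this is a well-order compatible with addition. For a form $f$, let $\ini(f)$ be its component of smallest tail degree. The resulting ideal $\ini(I)$ is split and is an initial ideal for a weight vector. Also $\rev(\ini(I))=\rev(I)$. Hence $\ini(I)$ has the Hilbert function of $I$, and
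\begin{equation}\label{semi}
\beta(I)\le\beta(\ini(I))\le\beta(\rev(I)).
\end{equation}

\begin{proposition}\label{stab}
Assume that $K$ is infinite. Let $I$ be a proper graded ideal which admits $p$ and contains $f_1,\dots,f_c$, where $\bar f_1,\dots,\bar f_c$ is a regular sequence in $S[c]$. Then there is a $c$-stable ideal $J$ which contains $\bar f_1,\dots,\bar f_c$, admits $p$, has the Hilbert function of $I$, and satisfies $\beta(I)\le\beta(J)$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of graded ideals with all the required properties except possibly $c$-stability. Let $G$ be the group of linear substitutions of $x_{c+1},\dots,x_n$ among themselves.

Let $J=I$ or $J\in\mathcal A$. The only prime containing $J$ and $x_{c+1},\dots,x_n$ is the graded maximal ideal. By prime avoidance, the elements $g\in G$ for which $x_n,\dots,x_1$ is almost regular on $S/gJ$ form a Zariski dense set. For such $g$, Lemma \ref{ah} and \eqref{semi} show that $\ini(gJ)$ admits $p$. It also contains the $\bar f_i$, so $\ini(gJ)\in\mathcal A$. In particular $\mathcal A\neq\emptyset$.

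For $J\in\mathcal A$, let $\omega_t(J)$ be the smallest tail degree occurring in the Pl\"ucker vector of the degree $t$ component of $J$, and put $\omega(J)=\sum_{t\le d}\omega_t(J)$. Then $\omega(\ini(J))=\omega(J)$. Also $\omega(gJ)\le\omega(J)$ on a nonempty open subset of $G$, since the nonvanishing of a Pl\"ucker coordinate is an open condition. Therefore the minimum of $\omega$ on $\mathcal A$ is attained by a split ideal $J$. We show that this $J$ is $c$-stable.

Fix $i<j$ with $j>c$, and put $z=x_j$. Let $S'$ be the polynomial ring in the other variables, and let $J'=J\cap S'$. Then $S=S'\oplus zS$ and $J=J'\oplus z(J:z)$. Define an $S'$-linear map $\nu:S\to S$ by $\nu(S')=0$ and $\nu(zw)=x_iw$. It is homogeneous for the tail degree and strictly lowers it. So $\varphi=1+\nu$ is bijective, and
$$\varphi(J)=J'\oplus(z+x_i)(J:z).$$
This is an ideal, because $zJ'\subset(z+x_i)J'+x_iJ'$. It contains the $\bar f_l$ and has the Hilbert function of $J$.

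Consider $\hat J=J'S[y]+y(J:z)S[y]$, where $y$ is a new variable. We have
$$S[y]/\hat J=S/J'S\oplus\bigoplus_{e\ge1}y^e\,S/(J:z).$$
So the Hilbert series of $S[y]/\hat J$ is that of $(S/J)[y]$. The substitutions $y=z$ and $y=z+x_i$ turn $\hat J$ into $J$ and $\varphi(J)$. Comparing Hilbert series, we see that $y-z$ and $y-z-x_i$ are nonzerodivisors on $S[y]/\hat J$. Hence $J$ and $\varphi(J)$ have the same Betti numbers, and $\varphi(J)\in\mathcal A$.

In each degree, the Pl\"ucker vector of $J$ is homogeneous for the tail degree, and that of $\varphi(J)$ is obtained from it by adding terms of smaller tail degree. By the minimality of $\omega(J)$, these terms vanish in degrees at most $d$. Since $J$ is generated in degrees at most $d$, we get $J\subset\varphi(J)$, and so $J=\varphi(J)$. Thus $x_i(J:z)=\nu(J)\subset J$, as required.
\end{proof}

\begin{cor}\label{monomial}
Suppose that $I\in\LL^p_H$ contains an EGH sequence. Then there is a $c$-stable monomial ideal $J^*\in\LL^p_H$ containing $P$ such that $J^*[c]$ is lex-plus-powers. If the sequence is an LPP sequence, then moreover $\beta(I)\le\beta(J^*)$.
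\end{cor}

\begin{proof}
Extending the field and changing coordinates affects neither Hilbert functions nor Betti numbers. So we may work in the setting of Definition \ref{egh}. Let $J=\bigoplus uJ_u$ be given by Proposition \ref{stab}, and put $J^*=\bigoplus u\Lex(J_u)$, as in \cite{CK}.

Let $\mathfrak n=(x_1,\dots,x_c)\subset S[c]$. That $J$ is a $c$-stable ideal means that
$$J_u\subset J_{ux_j},\qquad \mathfrak nJ_{ux_j}\subset J_u\quad(j>c),\qquad J_{ux_j}\subset J_{ux_i}\quad(c<i<j).$$
The operation $\Lex$ preserves inclusions. It also preserves a relation $\mathfrak nQ'\subset Q$ between ideals containing the $\bar f_i$. Indeed, for each $t$ the space $(\bar f_1,\dots,\bar f_c)+Q'_t+Q_{\ge t+1}$ is an ideal, and its lex-plus-powers ideal agrees with $\Lex(Q')$ in degree $t$ and with $\Lex(Q)$ in degree $t+1$. So $J^*$ is a $c$-stable ideal containing $P$.

Since $h_k^{J^*}=h_k^J$ for all $k\ge c$, Lemma \ref{betti} shows that $J^*\in\LL^p_H$. For an LPP sequence, \eqref{ek} gives $\beta(J)\le\beta(J^*)$.
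\end{proof}

\section{Combinatorics on closed sets of monomials}

For $B\subset\M(k,t)$, let $\partial B$ be the set of monomials of degree $t-1$ dividing an element of $B$, and let $B[l]=B\cap S[l]$. We call $B$ \emph{closed} if
$$x_iu\in B,\quad i<j\le k,\quad j>c\qquad\Longrightarrow\qquad x_ju\in B.$$
A monomial ideal containing $P$ is $c$-stable exactly when its standard monomials of each degree form a closed set. Lower segments are closed. If $B$ is closed, or a lower segment, then so is $B[l]$ for $c\le l\le k$.

\begin{lemma}[Clements--Lindstr\"om \cite{CL}]\label{cl}
If $B\subset\M(k,t)$ has $b$ elements, then $|\partial B|\ge\partial_{k,t}(b)$. Moreover, $\partial F(k,t;b)$ is a lower segment.
\end{lemma}

Part (ii) of the next lemma is a monomial form of Green's restriction theorem \cite{Gr}; compare \cite[\S2]{CK}.

\begin{lemma}\label{green}
Let $k>c$, and let $B\subset\M(k,t)$ be closed.
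\begin{itemize}
\item[(i)] If $t\ge1$, then $B=B[k-1]\sqcup x_k\partial B$, and $\partial B$ is closed.
\item[(ii)] $|B[k-1]|\le\gamma_{k,t}(|B|)$. Consequently, if $F\subset\M(k,t)$ is a lower segment with $|F|=|B|$, then $|B[l]|\le|F[l]|$ for $c\le l\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_iu\in B$ for some $i$, then $x_ku\in B$. Hence $\partial B=\{u:x_ku\in B\}$, which gives (i). Statement (ii) is trivial for $t=0$. For $t\ge1$, apply (i) to $B$ and $F$ and use Lemma \ref{cl}:
$$|B[k-1]|=|B|-|\partial B|\le|F|-|\partial F|=|F[k-1]|.$$
The last assertion follows by descending induction on $l$, since each $\gamma_{l,t}$ is nondecreasing.
\end{proof}

\begin{lemma}\label{glue}
Let $k>c$. If $B\subset\M(k-1,t)$ and $Q\subset\M(k,t-1)$ are closed and $\partial B\subset Q$, then $C=B\sqcup x_kQ$ is a closed subset of $\M(k,t)$, and $\partial C=Q$.
\end{lemma}

\begin{proof}
Let $x_iu\in C$, with $i<j\le k$ and $j>c$. Suppose first that $x_iu\in B$. If $j<k$, then $x_ju\in B$. If $j=k$, then $u\in\partial B\subset Q$, so $x_ju\in C$. Otherwise $u=x_kv$ with $x_iv\in Q$. Then $x_jv\in Q$, so again $x_ju\in C$. Thus $C$ is closed, and $\partial C=Q$ by Lemma \ref{green}(i).
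\end{proof}

\section{The Hilbert function of ideals admitting a staircase}

Throughout this section $K$ is arbitrary. We begin with the necessity of the conditions in Theorem \ref{main}.

\begin{theorem}\label{ness}
If $J\in\LL^p_H$ is a $c$-stable monomial ideal containing $P$, then the numbers $h^J_k(t)$ with $k\ge m_t$ satisfy \textup{(a)} and \textup{(b)}. Hence \textup{(a)} and \textup{(b)} have a solution whenever some $I\in\LL^p_H$ contains an EGH sequence.
\end{theorem}

\begin{proof}
Condition (a) follows from Lemma \ref{betti}. Fix $1\le t\le d$, and let $B_t$ be the set of standard monomials of $J$ of degree $t$. Put $Q_k=\partial(B_t[k])$. Lemma \ref{cl} gives $q_{m_t}\le|Q_{m_t}|$, and Lemma \ref{green}(i) gives $q_k=|Q_k|$ for $m_t<k\le m_{t-1}$. Since $Q_k\subset B_{t-1}[k]$, we have $q_{m_{t-1}}\le h^J_{m_{t-1}}(t-1)$. For $m_t<k\le m_{t-1}$, the set $Q_k$ is closed and $Q_{k-1}\subset Q_k[k-1]$. Thus Lemma \ref{green}(ii) gives $q_{k-1}\le\gamma_{k,t-1}(q_k)$. The last statement follows from Corollary \ref{monomial}.
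\end{proof}

We turn to the sufficiency.

\begin{theorem}\label{suff}
Every solution $h$ of \textup{(a)} and \textup{(b)} determines a $c$-stable monomial ideal $L=L(h)\in\LL^p_H$ containing $P$ with the following properties. One has $h^L_k(t)=h_k(t)$ for $k\ge m_t$, and the standard monomials of $L$ in $\M(m_t,t)$ form a lower segment for each $t$.
\end{theorem}

\begin{proof}
For $t>d$ we have $m_t=m_{t-1}=c$ and $h_c(t)=h_c(t-1)=0$. So (b) holds for all $t\ge1$. Put $C_0=\{1\}$. For $t\ge1$, with the numbers $q_k$ of (b) for this $t$, define
$$C_t=F(m_t,t;h_{m_t}(t))\sqcup\bigsqcup_{k=m_t+1}^n x_kQ_k,$$
where
$$Q_k=\begin{cases}F(k,t-1;q_k)&\text{if }m_t<k\le m_{t-1},\\ C_{t-1}[k]&\text{if }k>m_{t-1}.\end{cases}$$
We claim that $C_t$ is closed, that $\partial C_t\subset C_{t-1}$, and that $|C_t[k]|=h_k(t)$ for $k\ge m_t$. We use induction on $t$.

Put $Q_{m_t}=\partial(C_t[m_t])$. By Lemma \ref{cl}, this is a lower segment with $q_{m_t}$ elements. For $m_t<k\le m_{t-1}$, the sets $Q_{k-1}$ and $Q_k[k-1]$ are lower segments of $\M(k-1,t-1)$, of sizes $q_{k-1}$ and $\gamma_{k,t-1}(q_k)$. So $Q_{k-1}\subset Q_k$ by (b). In the same way, (b) gives $Q_{m_{t-1}}\subset C_{t-1}[m_{t-1}]$. Hence
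$$Q_{m_t}\subset Q_{m_t+1}\subset\dots\subset Q_n\subset C_{t-1}.$$
For $k>m_t$ the set $Q_k$ is closed. Applying Lemma \ref{glue} repeatedly, we find that $C_t[k]$ is closed with $\partial(C_t[k])=Q_k$ for all $k\ge m_t$. This proves the first two claims.

Finally, $|Q_k|=h_k(t)-h_{k-1}(t)$ for all $k>m_t$. This holds by definition for $k\le m_{t-1}$, and by (a) and induction for $k>m_{t-1}\ge p_t$. This proves the third claim.

The monomials outside $\bigcup_tC_t$ therefore span a $c$-stable ideal $L\supset P$ with $h_k^L(t)=h_k(t)$ for $k\ge m_t$. By (a) and Lemma \ref{betti}, we have $L\in\LL^p_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)} and Corollary \ref{rect}]
Theorem \ref{main}(i) follows from Lemma \ref{input}(i) and Theorems \ref{ness} and \ref{suff}.

For the corollary, take $p_1=\dots=p_d=n$. Then $m_t=n$ for $t<d$ and $m_d=c$. For $t<d$, condition (b) is condition (i) of the corollary. For $t=d$ we have $q_c=0$, and (b) gives the inequalities in (ii). The recursion in (a) applies for $t>d$ and $k>c$, and its solution is
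$$h_k(t)=\sum_{l=c+1}^kq_l\binom{t-d+k-l}{k-l}\qquad(t\ge d).$$
For $k=n$ this is the formula in (ii).
\end{proof}

\begin{exam}\label{example}
Let $n=6$, $H(1)=6$ and $H(t)=8t-3$ for $t\ge2$. For $d=3$, the formula in Corollary \ref{rect} forces $q_6=13$, $q_5=8$ and $q_k=0$ for $k<5$.

If $c=0$, then $\gamma_{6,2}(13)=8$ and all the conditions hold. So $H$ comes from a $3$-regular ideal.

Now let $c=4$ and $a_1=\dots=a_4=2$. The conditions hold for $d=4$, with $q_6=21$ and $q_5=8=\gamma_{6,3}(21)$. So $H$ also comes from an ideal containing a regular sequence of four quadrics. However, the elements of $F(6,2;13)$ not divisible by $x_6$ are
$$x_5^2,\ x_4x_5,\ x_3x_5,\ x_3x_4,\ x_2x_5,\ x_2x_4,\ x_2x_3.$$
Thus $\gamma_{6,2}(13)=7<8$, and no ideal with Hilbert function $H$ has both properties.
\end{exam}

\begin{rem}\label{charp}
Suppose that Theorem \ref{main}(i) holds over a field $K$. Then, by Theorem \ref{suff}, every ideal containing a regular sequence of degrees $a_1,\dots,a_c$ has the Hilbert function of an ideal containing $P$. So the hypothesis on the characteristic cannot be removed without proving the Eisenbud--Green--Harris conjecture over $K$. Theorem \ref{ness} shows that this conjecture is the only obstacle.
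\end{rem}

\section{$d$-regular ideals over complete intersections of quadrics}

In this section we prove Theorem \ref{quad}. We first turn $R$ into an exterior algebra. The argument that the algebra $A$ below is a domain is the usual one for rings of finite global dimension; compare \cite{AL}.

\begin{lemma}\label{division}
There are an infinite field $\Omega\supset K$, a finite-dimensional division $\Omega$-algebra $D$, and $y_1,\dots,y_n\in D\otimes_KR_1$ such that, in $D\otimes_KR$,
$$y_s^2=0,\qquad y_sy_{s'}=-y_{s'}y_s,\qquad y_1\cdots y_n\ne0.$$
\end{lemma}

\begin{proof}
The ring $R'=R^{\otimes n}$ is an Artinian complete intersection of quadrics in variables $x_{sj}$, where $s$ indexes the tensor factor. Let $A$ be its quadratic dual, with dual generators $\xi_{sj}$. Since $R'$ is Koszul, $A$ is the algebra $\Ext_{R'}(K,K)$, up to passing to the opposite ring, and $\Ext_A(K,K)$ is finite-dimensional \cite[Chapter 2]{PP}. Since $R'$ is a complete intersection, $A$ is a finite free module over a central polynomial subring $Z$ generated in degree $2$; see \cite{Sj} or \cite[\S10.2]{Av}.

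Thus $A$ is Noetherian, and every finitely generated graded $A$-module has a finite free resolution. The rank of such a module over $Z$ is therefore a multiple of the rank of $A$. Let $0\ne u\in A$ be homogeneous. The left ideal $Au$ is nonzero and torsion-free over $Z$, so it has the same rank as $A$. Then the kernel of $A\to Au$ is torsion-free of rank $0$, hence zero. It follows that $A$ is a domain. If $\Omega$ is the fraction field of $Z$, then $D=\Omega\otimes_ZA$ is a finite-dimensional division algebra containing $A$.

The defining relations of $A$ say that $(\sum_{s,j}\xi_{sj}\otimes x_{sj})^2=0$ in $A\otimes R'$. Separating the degrees in the tensor factors of $R'$, we see that the elements $\sum_j\xi_{sj}\otimes x_{sj}$ square to zero and anticommute. The same then holds for their images $y_s=\sum_j\xi_{sj}\otimes x_j$ under the multiplication map $R'\to R$. Finally,
$$y_1\cdots y_n=\sum_{j_1,\dots,j_n}\xi_{1j_1}\cdots\xi_{nj_n}\otimes x_{j_1}\cdots x_{j_n}.$$
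The products $\xi_{1j_1}\cdots\xi_{nj_n}$ are linearly independent over $K$, because $A$ maps onto the exterior algebra on the $\xi_{sj}$. Since $R_n\ne0$, the sum is nonzero.
\end{proof}

Let $E$ be the exterior algebra over $\Omega$ on $e_1,\dots,e_n$. The next lemma is a version for modules of facts from \cite{AH}.

\begin{lemma}\label{restrict}
Let $M$ be a finitely generated graded right $E$-module with $\Tor^E_i(M,\Omega)_{i+t}=0$ for all $i$ and all $t\ge d$. For a general $v\in E_1$, the sequence $M_{t-1}\xrightarrow{v}M_t\xrightarrow{v}M_{t+1}$ is exact for $t\ge d$, and $M/Mv$ satisfies the same vanishing over $E/(v)$.
\end{lemma}

\begin{proof}
Let $T=\Omega[z_1,\dots,z_n]$. Compute $\Tor$ with the Cartan resolution of $\Omega$ and dualize. The hypothesis then says that
$$M_{t+1}^*\otimes T\xrightarrow{\ \delta\ }M_t^*\otimes T\xrightarrow{\ \delta\ }M_{t-1}^*\otimes T,\qquad\delta=\sum_se_s^*\otimes z_s,$$
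is exact for $t\ge d$, where $e_s^*$ is the transpose of multiplication by $e_s$. Specializing $z$ to a general point of $\Omega^n$ preserves the ranks of these maps. This gives the first statement.

Change coordinates so that $v=e_n$. Put $T'=\Omega[z_1,\dots,z_{n-1}]$ and $N_t=\ker(v^*:M_t^*\to M_{t-1}^*)$. Then $N_t=(M/Mv)_t^*$, and the corresponding complex for $M/Mv$ is the subcomplex $N_\bullet\otimes T'$.

Let $\zeta\in N_t\otimes T'$ be a cycle, with $t\ge d$. Write $\zeta=\delta w$, where $w=\sum_{l=0}^mw_lz_n^l$, $w_l\in M^*_{t+1}\otimes T'$ and $m$ is minimal. The coefficient of $z_n^{m+1}$ gives $v^*w_m=0$. If $m>0$, then $w_m=v^*w'$ for some $w'\in M_{t+2}^*\otimes T'$ by the first statement. Replacing $w$ with $w-\delta(w'z_n^{m-1})$ would then lower $m$. So $m=0$ and $w\in N_{t+1}\otimes T'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
\emph{Step 1: passage to $E$.} For a graded $R$-module $N$, the space $D\otimes_KN$ is a left $D$-module. It is also a right $E$-module, with $e_s$ acting as right multiplication by $y_s$, and the two actions commute. The map
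$$D\otimes_\Omega E\to D\otimes_KR,\qquad b\otimes e_{s_1}\cdots e_{s_t}\mapsto b\,y_{s_1}\cdots y_{s_t},$$
is linear for both actions. It is injective on the socle $D\otimes e_1\cdots e_n$, hence injective. Both sides have dimension $2^n$ over $D$, so it is an isomorphism.

Let $U\subset D\otimes_\Omega E$ correspond to $D\otimes_KI$, and put $M=(D\otimes_\Omega E)/U$ and $\rho=\dim_\Omega D$. The exact functor $D\otimes_K-$ sends $R(-j)$ to $E(-j)^\rho$, and it sends minimal resolutions to minimal resolutions. Thus
$$\beta^E_{ij}(U)=\rho\,\beta^R_{ij}(I),\qquad \dim_DM_t=H(R/I,t).$$
In particular $M$ satisfies the hypothesis of Lemma \ref{restrict}.

\emph{Step 2: a generic initial module.} Give $e_s$ the weight $-2^s$, and take initial forms of largest weight. This is the reverse lexicographic order on the monomials of $E$. Let $g\in GL_n(\Omega)$. The leading coefficients of elements of $gU$ at a given monomial form a left ideal of $D$, which is $0$ or $D$. So the initial module of $gU$ is $D\otimes J$ for a monomial ideal $J\subset E$. Hence $H(E/J,t)=H(R/I,t)$, and semicontinuity gives
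\begin{equation}\label{overE}
\beta^R_{ij}(I)\le\beta^E_{ij}(J).
\end{equation}

For general $g$ the ideal $J$ is squarefree strongly stable. To see this, let $\pi$ be the Pl\"ucker vector of $U_t$ over $\Omega$. The span $V$ of its $GL_n(\Omega)$-orbit is the sum of its weight spaces. Let $\lambda$ be the largest weight in $V$. For general $g$ the component of $g\pi$ of weight $\lambda$ is nonzero, so it is the Pl\"ucker vector of $D\otimes J_t$. A substitution $e_j\mapsto e_j+e_i$ with $i<j$ changes this vector by elements of $V$ of larger weight, and so fixes it. Thus $J_t$ is invariant under all these substitutions, as claimed.

\emph{Step 3: the degrees of the generators.} Put
$$M[k]=M/M(e_{k+1},\dots,e_n).$$
Apply Lemma \ref{restrict} repeatedly. For a Zariski dense set of coordinate systems, multiplication by $e_k$ on $M[k]$ is exact in degrees $t\ge d$ for every $k$. We choose such coordinates which are also general in the sense of Step 2. Then
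$$\dim_DM[k]_{t+1}=\dim_DM[k-1]_{t+1}+\dim_DM[k-1]_t\qquad(t\ge d).$$
For the reverse lexicographic order, $\dim_DM[k]_t$ is the number of monomials of degree $t$ in $e_1,\dots,e_k$ which are not in $J$. So the equality says that, if $u\notin J$ is a monomial of degree at least $d$ in $e_1,\dots,e_{k-1}$, then $ue_k\notin J$. Therefore $J$ is generated in degrees at most $d$.

Let $\Gamma$ be the complex whose faces are the supports of the monomials outside $J$. Then $I_\Gamma$ is squarefree strongly stable and generated in degrees at most $d$. So it is $d$-regular \cite[Lemma 3.4]{Mu}. This proves (i).

\emph{Step 4: Betti numbers.} Let $J$ be any squarefree strongly stable ideal of $E$ or $R_0$. Order its minimal generators by increasing degree, and in each degree by decreasing lexicographic order. If the largest index of a variable in the generator $u$ is $k$, then the colon ideal of the preceding generators by $u$ is generated by the first $k$ variables. The quotient by this colon ideal has a linear resolution with Betti numbers $\binom{k+i-1}{i}$. So, as in \cite{AHH}, iterated mapping cones give, over either ring,
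$$\beta_{i,i+t}(J)=\sum_{k=1}^n\binom{k+i-1}{i}\bigl(\mu_k(t)-\mu_{k-1}(t)-\mu_{k-1}(t-1)\bigr).$$
Here $\mu_k(t)$ counts the squarefree monomials of degree $t$ in $J$ involving only the first $k$ variables. In particular the regularity is the largest degree of a generator, so $\reg_{R_0}(LR_0)\le d$.

For fixed $\mu_n$, the right side is a nonincreasing function of the $\mu_k$ with $k<n$. Now take $J$ as in Step 3. It is shown in the proof of \cite[Theorem 4.13]{Mu} that, for $t\le d$, each $\mu_k(t)$ for $J$ is at least the corresponding number for $L$. So $\beta^E_{ij}(J)\le\beta^{R_0}_{ij}(LR_0)$, and (ii) follows from \eqref{overE}.
\end{proof}

\begin{rem}
Since $R$ is Koszul and every nonzero ideal contains $R_n$, all its ideals satisfy $\reg_R(I)\le n$. By Theorem \ref{quad}(i) and Lemma \ref{cl}, every regular sequence of quadrics is an EGH sequence. Thus Theorem \ref{main}(i) holds over any field when $a_1=\dots=a_c=2$.
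\end{rem}

\section{Maximal graded Betti numbers}

We first show that, for every staircase, the ideals of Theorem \ref{suff} bound all Betti numbers. The comparison follows the pattern of \cite[Theorem 3.1]{CK}.

\begin{proposition}\label{dominate}
If $I\in\LL^p_H$ contains an LPP sequence, then there is a solution $h$ of \textup{(a)} and \textup{(b)} with $\beta(I)\le\beta(L(h))$.
\end{proposition}

\begin{proof}
By Corollary \ref{monomial}, we may replace $I$ with a $c$-stable monomial ideal $J\supset P$ such that $J[c]$ is lex-plus-powers. Let $h$ be the solution attached to $J$ in Theorem \ref{ness}. Put $L=L(h)$ and $\varepsilon_k(t)=h^L_k(t)-h^J_k(t)$. Then $\varepsilon_k(t)=0$ for $k\ge m_t$. By Lemma \ref{green}(ii), $\varepsilon_k(t)\ge0$ for $c\le k<m_t$. Hence
\begin{align*}
\sum_{k=c+1}^n\binom{k-1}{i}\bigl(g_k^L(t)-g_k^J(t)\bigr)
&\ge\sum_{k=c+1}^n\binom{k-1}{i}\bigl(\varepsilon_{k-1}(t)-\varepsilon_k(t)\bigr)\\
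&=\binom ci\varepsilon_c(t)+\sum_{k=c+1}^{n-1}\binom{k-1}{i-1}\varepsilon_k(t)\ \ge\ \binom ci\varepsilon_c(t).
\end{align*}
Both $L[c]$ and $J[c]$ are lex-plus-powers and $\varepsilon_c\ge0$, so $L[c]\subset J[c]$. The Koszul complex gives $\beta_{i,i+t}(J[c]/L[c])\le\binom ci\varepsilon_c(t)$. By the long exact sequence of $\Tor$,
$$\beta_{i,i+t}(J[c])\le\beta_{i,i+t}(L[c])+\binom ci\varepsilon_c(t).$$
Substituting these two estimates in \eqref{ek} yields $\beta(J)\le\beta(L)$.
\end{proof}

The next lemma extends \cite[Lemma 5.6]{Mu}.

\begin{lemma}\label{unique}
If $p$ is semi-convex, then \textup{(a)} has at most one solution.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the difference of two solutions. Then $\varepsilon_n(t)=0$, $\varepsilon_k(0)=0$, $\varepsilon_c(t)=0$ for $t\ge d$, and
\begin{equation}\label{pascal}
\varepsilon_k(t)=\varepsilon_{k-1}(t)+\varepsilon_k(t-1)\qquad(t\ge1,\ k>p_t).
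\end{equation}
Let $r$ be as in the definition of semi-convexity. We show that $\varepsilon_k(t)=0$ for all $k\ge m_t$.

For $1\le t<r$ we have $m_t=p_t$, and we use induction on $t$. If $k>p_t$, then $k\ge m_{t-1}$, so $\varepsilon_k(t-1)=0$. Then \eqref{pascal} gives $\varepsilon_{k-1}(t)=\varepsilon_k(t)$. Since $\varepsilon_n(t)=0$, the claim follows.

For $t\ge r$ we use descending induction. As $p_t=c$ for $t>d$, equation \eqref{pascal} gives $\varepsilon_{n-s}(t)=0$ for $0\le s\le n-c$ and $t\ge d+s$. So the claim holds for large $t$. Suppose that it holds for $t+1$. Since $m_{t+1}\le p_{t+1}$, we get
$$\varepsilon_k(t)=\varepsilon_k(t+1)-\varepsilon_{k-1}(t+1)=0\qquad(k>p_{t+1}).$$
If $r\le t<d$, then $m_t=p_{t+1}+1$ and we are done. If $t\ge d$, only $k=c$ remains, and $\varepsilon_c(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
The first statement is Lemma \ref{unique}. If $\LL^p_H\neq\emptyset$, let $h$ be the unique solution of (a) and (b). Then $L(h)\in\LL^p_H$ by Theorem \ref{suff}. By Lemma \ref{input}(i) and Proposition \ref{dominate}, $\beta(I)\le\beta(L(h))$ for all $I\in\LL^p_H$.
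\end{proof}

By Lemma \ref{input}(ii), the same proof works over any field for the ideals in $\LL^p_H$ which contain $P$. In particular, the case $c=0$ removes the hypothesis on the characteristic from \cite[Theorems 3.17 and 5.14]{Mu}.

\begin{thebibliography}{99}

\bibitem{Ab} A. Abedelfatah, On the Eisenbud--Green--Harris conjecture, Proc. Amer. Math. Soc. 143 (2015), 105--115.

\bibitem{AH} A. Aramova and J. Herzog, Almost regular sequences and Betti numbers, Amer. J. Math. 122 (2000), 689--719.

\bibitem{AHH} A. Aramova, J. Herzog and T. Hibi, Gotzmann theorems for exterior algebras and combinatorics, J. Algebra 191 (1997), 174--211.

\bibitem{AL} M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, J. Pure Appl. Algebra 38 (1985), 159--166.

\bibitem{Av} L. L. Avramov, Infinite free resolutions, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

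\bibitem{CK} G. Caviglia and M. Kummini, Poset embeddings of Hilbert functions and Betti numbers, J. Algebra 410 (2014), 244--257.

\bibitem{CS} G. Caviglia and E. Sbarra, The lex-plus-powers inequality for local cohomology modules, Math. Ann. 364 (2016), 225--241.

\bibitem{Ci} F. Cioffi, The range of all regularities for polynomial ideals with a given Hilbert function, arXiv:1901.10974.

\bibitem{CLMR} F. Cioffi, P. Lella, M. G. Marinari and M. Roggero, Minimal Castelnuovo--Mumford regularity for a given Hilbert polynomial, Exp. Math. 24 (2015), 424--437.

\bibitem{CL} G. F. Clements and B. Lindstr\"om, A generalization of a combinatorial theorem of Macaulay, J. Combin. Theory 7 (1969), 230--238.

\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, Higher Castelnuovo theory, Ast\'erisque 218 (1993), 187--202.

\bibitem{Gr} M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

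\bibitem{HH} J. Herzog and T. Hibi, Monomial ideals, Grad. Texts in Math. 260, Springer, 2011.

\bibitem{Ka} G. Kalai, Characterization of $f$-vectors of families of convex sets in $\mathbb R^d$, I, Israel J. Math. 48 (1984), 175--195; II, J. Combin. Theory Ser. A 41 (1986), 167--188.

\bibitem{MM} J. Mermin and S. Murai, The lex-plus-powers conjecture holds for pure powers, Adv. Math. 226 (2011), 3511--3539.

\bibitem{Mu} S. Murai, Hilbert functions of $d$-regular ideals, J. Algebra 317 (2007), 658--690; arXiv:math/0611020.

\bibitem{O1} OpenAI, The Artinian lex-plus-powers Betti theorem, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{Pa} K. Pardue, Deformation classes of graded modules and maximal Betti numbers, Illinois J. Math. 40 (1996), 564--585.

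\bibitem{PP} A. Polishchuk and L. Positselski, Quadratic algebras, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Sj} G. Sj\"odin, A set of generators for $\Ext_R(k,k)$, Math. Scand. 38 (1976), 199--210.

\end{thebibliography}

\end{document}
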